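# Nonlinear Control of Systems with Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear terms are shown to reduce the number of parameters needed to control a symmetric state, often far below the dimension of the largest irreducible representation. For any nonresonant state we find the exact minimal number that gives local controllability robust to errors in the actuators. Only positive multipliers impose a limit, and the number grows at most as the square root of their degeneracy. The count is extended to flows and periodic orbits and applied to coupled map lattices and to a particle in a symmetric potential.

## I. Introduction

Symmetry makes the multipliers of a steady state degenerate, and degenerate modes are difficult to steer independently. Grigoriev and Cross [1] turned this observation into a count. The linearized system can be made controllable with $M$ parameters exactly when $M$ is at least the largest number of Jordan blocks sharing one multiplier. Barring accidental degeneracy, this is the dimension of the largest irreducible representation present. The analysis was extended to periodic orbits and inexact symmetries [2], and the same count governs linear networks [3].

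In nonlinear networks symmetry can also destroy controllability [4], while the weaker property of accessibility can hold with fewer inputs than linear theory requires [5]. There are many tests of local controllability for a given nonlinear system [6–10]. To our knowledge, none of this work determines the minimal number of parameters for such a system.

To pose the question, consider a smooth map near a steady state placed at the origin,

$$x_{t+1}=F(x_t,u_t)=Ax_t+Bu_t+Q(x_t,u_t)+\cdots,\tag{1}$$

where $x\in\mathbb R^N$, $u\in\mathbb R^M$ and $Q$ is quadratic. The uncontrolled map $f(x)=F(x,0)$ is given, with whatever symmetry it has. Designing a control scheme means choosing how $F$ depends on $u$, and we call each choice a *family*. We assume that the multipliers (the eigenvalues of $A$) are nonresonant:

$$\lambda\ne\mu\nu\quad\text{for all multipliers }\lambda,\mu,\nu .\tag{2}$$

This makes $A$ invertible. It does not restrict the symmetry, since for any invertible $A$ all but finitely many multiples of $A$ satisfy (2).

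Let $L$ be the span of the columns of $B,AB,\dots,A^{N-1}B$, and let $n(M)$ be its largest possible dimension. By the Jordan form, $n(M)$ is the sum, over all multipliers, of the sizes of their $M$ largest blocks. Let $s_\lambda$ be the number of blocks of $\lambda$, and let $s_+$ be the largest $s_\lambda$ among real $\lambda>0$, or zero if there are none. Linear control requires $M\ge\max_\lambda s_\lambda$. We will see that for the nonlinear system the exact requirement is

$$s_+<M\,n(M)+\tfrac12M(M+3).\tag{3}$$

## II. Linear vs. Local Controllability

We call $F$ *locally controllable* if there is a $T$ such that, for every $\rho>0$, any two states close enough to the origin can be joined in $T$ steps with $|u_t|\le\rho$. Actuators are never known exactly, so we want this to survive small errors. A property is *robust* at $F$ if it is shared by all families with the same $f$ whose Taylor coefficients, up to some finite order, are close enough to those of $F$. It is *generic* if the families at which it is robust are dense.

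If every small $x_0$ could be brought to the origin in $T$ steps with $|u_t|\le C|x_0|$, the limit $x_0\to0$ would give $L=\mathbb R^N$. The count of Ref. [1] can therefore be beaten only by controls that are large compared with the deviation they correct.

We need one criterion for failure and one for success. They adapt familiar ideas: second-order conditions and quadratic drifts [6–8], the concatenation of small displacements and the return method [10], and the role of positive eigenvalues in one-sided control [11]. We prove them in the form that the count requires.

Call a real row vector $\ell\ne0$ a *hidden mode* if $\ell B=0$ and $\ell A=\lambda\ell$ with $\lambda>0$. With $y=(x,u)$ and $\ell Q=y^\top Q_\ell y$, where $Q_\ell$ is symmetric,

$$\ell x_{t+1}-\lambda\,\ell x_t=y_t^\top Q_\ell y_t+O(|y_t|^3).\tag{4}$$

Define

$$X(z)=(z-A)^{-1}B,\qquad R(z)=\begin{pmatrix}X(z)\\ I\end{pmatrix},\qquad S_\ell(z)=R(\lambda/z)^\top Q_\ell R(z).\tag{5}$$

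On the circle $|z|^2=\lambda$, which by (2) contains no multiplier, $S_\ell$ is a Hermitian $M\times M$ matrix. Write $\langle\cdot\rangle$ for the mean over this circle, $\hat y=\sum_t y_tz^{-t}$, and $\|y\|^2=\sum_t\lambda^{-t}|y_t|^2$. Parseval's identity gives

$$\sum_t\lambda^{-t}y_t^\dagger Q_\ell y_t=\langle\hat y^\dagger Q_\ell\hat y\rangle .\tag{6}$$

Suppose first that $S_\ell\ge2cI$ on the circle, with $c>0$. Take a trajectory with $|y_t|\le\rho$ for all $t\ge0$, and assume that either it is eventually zero or $\lambda>1$. In both cases $\|y\|<\infty$ and $\lambda^{-t}x_t\to0$. Write $x_{t+1}=Ax_t+Bu_t+r_t$, where $|r_t|\le C\rho|y_t|$. Then $\hat x=X\hat u+(z-A)^{-1}(\hat r+zx_0)$, so for small $\rho$

$$\|y\|\le C(\|u\|+|x_0|),\qquad \langle|\hat y-R\hat u|^2\rangle^{1/2}\le C(\rho\|u\|+|x_0|).$$

Multiplying (4) by $\lambda^{-t}$ and summing, we obtain

$$-\lambda\,\ell x_0\ge\langle\hat u^\dagger S_\ell\hat u\rangle-C\left(\rho\|u\|^2+\|u\||x_0|+|x_0|^2\right)\ge c\|u\|^2-C'|x_0|^2 .$$

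Small positive multiples of $\ell^\top$ violate this inequality, which proves the first criterion.

**(O)** *If $S_\ell$ is positive definite on its circle for some hidden mode, $F$ is not locally controllable. Some arbitrarily small states cannot be brought to the origin, in any number of steps, without $y$ leaving a fixed neighborhood. If $\lambda>1$, they cannot even be kept in that neighborhood.*

Now suppose instead that:

- **(a)** for every hidden mode, $S_\ell$ has a negative eigenvalue somewhere on its circle;
- **(b)** for some $T_1$, an $N\times N$ minor of $J=\partial x_{T_1}/\partial(u_0,\dots,u_{T_1-1})$, computed from $x_0=0$, has a nonzero Taylor series at $u=0$.

Condition (b) is a form of accessibility [12].

Consider finite control sequences $u(\epsilon)$ that depend smoothly on $\epsilon$ and vanish at $\epsilon=0$. Call $v$ a *direction* if one of them takes the origin to $\epsilon^kv+O(\epsilon^{k+1})$ for some $k\ge1$. Let $K$ be the convex cone generated by the directions, and let $E$ be its span. Appending a step with $u=0$ shows that $AK\subset K$, and hence $AE=E$.

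*Every real left eigenvector $\ell$ with $\lambda>0$ is negative on some direction.* If $\ell B\ne0$, a vector $Bw$ will do. Otherwise let $\chi$ be the characteristic polynomial of $A$. By (a) and the density of Laurent polynomials on the circle, there is a vector Laurent polynomial $q$ with $\langle|\chi|^2q^\dagger S_\ell q\rangle<0$. The Laurent polynomial $\chi Rq$ is the transform of a finitely supported solution of the linearized equation, which we shift to times $t\ge1$. By (6), its real or imaginary part is a real solution $y_t=(\xi_t,w_t)$ with $\sum\lambda^{-t}y_t^\top Q_\ell y_t<0$. Since $\xi_t$ returns to zero, the control $\epsilon w$ ends at $\epsilon^2v+O(\epsilon^3)$, and (4) gives $\ell v<0$.

*It follows that $K=E$.* Split $\mathbb R^N=V_+\oplus V'$, where $V_+$ is the sum of the generalized eigenspaces of the positive multipliers and $V'$ belongs to the others. The invariant subspace $E$ splits accordingly. It contains $V_+$, since otherwise a left eigenvector with $\lambda>0$ would annihilate it.

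If $K\ne E$, the linear functionals on $E$ that are nonnegative on $K$ form a nonzero, closed, pointed cone invariant under $A$. By the Perron–Frobenius theorem for cones [13], this cone contains an eigenvector with nonnegative, and hence positive, eigenvalue. That functional vanishes on $E\cap V'$. Extended by zero on $V'$, it becomes a left eigenvector of $A$ that is negative on no direction, a contradiction.

*The component of the state in $E$ can be steered exactly.* Choose finitely many directions whose nonnegative combinations fill $E$. Replacing $\epsilon$ by its powers and prefixing zeros, we give their controls a common order $k$ and length $T_0$. Let $p=\dim E$. Starting from $x_0=\epsilon^k\xi$, apply $2p$ of these controls in succession, the $j$th with $\epsilon$ replaced by $c_j^{1/k}\epsilon$. After $T=2pT_0$ steps,

$$\epsilon^{-k}x_T=A^T\xi+\sum_{j=1}^{2p}c_jv_j+O(\epsilon).\tag{7}$$

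Here $A^T$ is the $T$th power. Each $v_j$ can be picked freely from the image of the chosen directions under $A^{(2p-j)T_0}$, and the nonnegative combinations of each such image fill $E$.

Pick $v_1,\dots,v_p$ linearly independent, with $c_1=\dots=c_p=1$. Bárány's theorem [14] states that a vector lying in the positive hull of each of $p$ subsets of $\mathbb R^p$ lies in the positive hull of $p$ vectors, one from each subset. We can therefore choose and fix the remaining $v_j$ and $c_j\ge0$ so that the sum in (7) vanishes.

The left side of (7) extends smoothly to $\epsilon=0$ as a function of $(\epsilon,\xi,c_1,\dots,c_p)$. Let $\Pi$ be a projection onto $E$. The implicit function theorem gives smooth functions $c_1,\dots,c_p$ of small $\epsilon$, $\xi$ and $\eta\in E$ such that

$$\Pi x_T=\epsilon^k\eta .\tag{8}$$

*Finally, $E=\mathbb R^N$.* This is already known if all multipliers are positive. In general, by (b) there is a $w$ such that a minor of $J$ has finite order $d$ in $\epsilon$ along $u=\epsilon^{k+1}w$. This control leads to a state $\epsilon^k\xi(\epsilon)$ with $\xi(0)=0$. Follow it by the control that achieves (8) with $\eta=0$. The first nonzero Taylor coefficient of the final state would be a direction annihilated by $\Pi$, which is impossible. Hence the final state vanishes to all orders in $\epsilon$.

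For any $v$, Cramer's rule gives a smooth $\delta(\epsilon)$ with $J\delta=\epsilon^dv$. Add $\epsilon^{d+1}\delta$ to the first $T_1$ controls and leave the later ones unchanged. The final state becomes $\epsilon^{2d+1}A^Tv+O(\epsilon^{2d+2})$. Thus every vector is a direction, $\Pi$ is the identity, and (8) proves the second criterion.

**(C)** *Conditions (a) and (b) imply local controllability, with $|u_t|\le C(|x_0|+|x_T|)^{1/k}$. Condition (b) is unnecessary if all multipliers are positive. If none is positive, (a) is vacuous and (2) can be replaced by the invertibility of $A$.*

Taking $\eta=0$ and $\epsilon^k$ proportional to $|x_0|$ gives a control that depends continuously on the measured state and removes the deviation in $T$ steps.

Both conditions survive small changes of $F$, including changes of $f$ that break the symmetry. For (b) this is immediate. For (a), a sequence of families with unit hidden modes satisfying $S_\ell\ge0$ has such a mode in the limit.

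## III. The Number and Choice of Parameters

We now fix $f$ and vary the family. First we check that (b) is generic. A Taylor coefficient of a minor of $J$ is a polynomial in the Taylor coefficients of $F$, so one example suffices.

Take $F=f(x)+\gamma(u)$, where $\gamma=(u,u^2,\dots,u^N)$ involves only one parameter, and let $T_1=N$. Up to a common invertible factor, the columns of $J$ are

$$\Psi_t^{-1}\gamma'(u_t),\qquad \Psi_t=Df(x_t)\cdots Df(x_0),\qquad 0\le t<N.\tag{9}$$

Regard them as formal power series. The matrix $\Psi_t$ and the columns before the $t$th involve only $u_0,\dots,u_{t-1}$. Since $t<N$, some nonzero row of power series in these variables annihilates the earlier columns. It cannot annihilate column $t$, because the components of $\gamma'$ are linearly independent polynomials in the new variable $u_t$. So each column is independent of its predecessors, and (b) holds.

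For $B$ in an open dense set, $\dim L=n(M)$ and $B$ has maximal rank on each left eigenspace. We restrict attention to this set. The hidden modes with multiplier $\lambda$ then span a space $H_\lambda$ that varies continuously with $B$, and

$$\dim H_\lambda=\max(s_\lambda-M,0).\tag{10}$$

In particular, the obstruction (O) is robust whenever it occurs.

By (2), a quadratic change of coordinates depending only on $f$ removes the quadratic terms of $f$ (Poincaré's normal form [15]; see Ref. [9] for its use in control). In these coordinates

$$y^\top Q_\ell y=2x^\top Gu+u^\top Du,\qquad S_\ell=D+G^\top X(z)+X(\lambda/z)^\top G .\tag{11}$$

The $N\times M$ matrix $G$ and the symmetric matrix $D$ depend linearly on $\ell$ and are otherwise at our disposal. Let $W_\lambda$ be the real vector space of all functions of the form (11).

The poles of $G^\top X(z)$ lie at multipliers $\mu$, and those of $X(\lambda/z)^\top G$ lie at the points $\lambda/\nu$. By (2) these sets are disjoint. Hence $S_\ell\equiv0$ forces $G^\top X$ to have no poles, and since it decays at infinity it vanishes. Expanding in $1/z$, we see that $S_\ell\equiv0$ exactly when $G^\top L=0$ and $D=0$. Therefore

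$$\dim W_\lambda=M\,n(M)+\tfrac12M(M+1).\tag{12}$$

Everything now depends on the linear maps

$$\Sigma_\lambda:H_\lambda\to W_\lambda,\qquad \ell\mapsto S_\ell .$$

The spaces $H_\lambda$ are linearly independent, so a suitable $Q$ realizes any collection of such maps.

If (3) fails, then (10) and (12) give $\dim H_\lambda\ge\dim W_\lambda$ for some $\lambda>0$. The map $\Sigma_\lambda$ is then onto for a dense set of families. Since $W_\lambda$ contains the constant function $I$, some hidden mode has $S_\ell=I$, and (O) applies.

If (3) holds, then $\dim H_\lambda\le\dim W_\lambda-1$ for every $\lambda>0$. Choose each $\Sigma_\lambda$ to be one-to-one into the hyperplane

$$\langle\operatorname{tr}S\rangle=0.\tag{13}$$

A nonzero Hermitian function whose trace has zero mean has a negative eigenvalue somewhere, so (a) holds. An arbitrarily small change of the family preserves (a) and secures (b). By (C), the resulting family is robustly locally controllable.

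It remains to see how common the two behaviors are. If $M\ge s_+$, there are no hidden modes and (a) is automatic. If $M<s_+$, we are free to choose $S_\ell=I$ for one hidden mode, which gives a robust obstruction. Finally, if a family violates (a), then $S_\ell\ge0$ for some $\ell$. Adding an arbitrarily small multiple of $|u|^2\ell^\top$ to $F$ makes $S_\ell$ positive definite.

The right side of (3) increases with $M$, so we have proved the following.

**Main result.** *Let $A$ satisfy (2), and let $M_c$ be the least $M\ge1$ obeying (3).*

1. *For $M<M_c$, a generic family is not locally controllable.*
2. *For $M_c\le M<s_+$, there are families that are robustly locally controllable and families that robustly fail to be. Together they are dense.*
3. *For $M\ge\max(1,s_+)$, a generic family is locally controllable.*

*Thus $M_c$ is the minimal number of parameters for robust local controllability. If $s_+$ is attained at a multiplier $\lambda>1$, it is also the minimal number for robust stabilization by small controls.*

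The last sentence follows from the last clause of (O).

For a symmetric state without accidental degeneracy, each eigenspace carries one irreducible representation, of dimension $m_r$. Then

$$n(M)=\sum_r\min(M,m_r),$$

and $s_+$ is the largest $m_r$ belonging to a positive multiplier. The number $M_c$ is thus fixed by the representations and by which multipliers are positive.

Since $n(M)\ge M$ for $M\le s_+$, we always have

$$M_c\le\max\left(1,\left\lceil\sqrt{2s_+/3}\,\right\rceil\right),\tag{14}$$

and this is asymptotically sharp when $A$ is a positive multiple of the identity. Usually the gain is greater, because every mode contributes to $n(M)$. A single parameter suffices exactly when $s_+\le n(1)+1$. For a scalar field on a sphere, truncated at harmonics of degree $j$, linear control needs $2j+1$ parameters. Here $n(2)=2j+1$, so two are always enough.

## IV. Periodic Orbits and Flows

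For an orbit of period $\tau$, let $f$ be the $\tau$-step map and $A$ its Jacobian, assumed to satisfy (2). We ask for local controllability of the $\tau$-step system. Transport coordinates along the orbit, so that this system becomes $f$ preceded by $\tau$ maps that reduce to the identity at $u=0$. The points of the orbit are distinct, so the dependence of these maps on the parameters can be chosen independently.

The control matrix is $A(B_0\ \cdots\ B_{\tau-1})$, an arbitrary $N\times\tau M$ matrix. Equation (11) becomes

$$y^\top Q_\ell y=\sum_{t=0}^{\tau-1}\Big[2\Big(x+\sum_{j<t}B_ju_j\Big)^{\!\top}G_tu_t+u_t^\top D_tu_t\Big].$$

As before, $S_\ell\equiv0$ forces $G_t^\top L=0$. The columns of each $B_j$ lie in $L$, so the cross terms drop out, and then $D_t=0$. Hence

$$\dim W_\lambda=\tau\left[M\,n(\tau M)+\tfrac12M(M+1)\right],\qquad \dim H_\lambda=\max(s_\lambda-\tau M,0).$$

The space $W_\lambda$ still contains $I$, and example (9) can be realized in the last step of the period. The main result therefore holds with (3) replaced by

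$$s_+<\tau\left[M\,n(\tau M)+\tfrac12M(M+3)\right],\tag{15}$$

and with $\lceil s_+/\tau\rceil$ in place of $s_+$ in cases 2 and 3.

Next consider a flow $\dot x=F(x,u)$ with bounded measurable controls. Assume $\lambda\ne\mu+\nu$ for all eigenvalues of $A$, and define $s_+$ and the hidden modes using all real eigenvalues. Now

$$S_\ell(\sigma)=R(\lambda-\sigma)^\top Q_\ell R(\sigma),\qquad \operatorname{Re}\sigma=\lambda/2 .\tag{16}$$

When $S_\ell\ge2cI$ on this line, the proof of (O) applies with the Laplace transform and the weight $e^{-\lambda t}$. The poles in (11) now lie at $\mu$ and $\lambda-\nu$, so (12) is unchanged. This gives case 1 and the obstructed families of case 2.

For the positive results, hold $u$ constant over intervals of length $h$, obtaining a sampled family $F_h$. Choose $h$ outside a countable set, so that

$$h(\lambda-\mu_1-\dots-\mu_j)\notin2\pi i\,(\mathbb Z\setminus\{0\})$$

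for all eigenvalues and all $j\ge0$. Then $e^{hA}$ satisfies (2) and has the same $s_+$ and $n(M)$ as the flow.

At each degree, the $u$-dependent Taylor coefficients of $F_h$ are affine functions of those of $F$, given $f$ and the lower degrees. The linear part is triangular, with diagonal entries

$$\int_0^h e^{(h-t)\lambda+t(\mu_1+\dots+\mu_j)}\,dt\ne0 .$$

Thus $F\mapsto F_h$ is a homeomorphism between the Taylor polynomials of families, at every finite order. Open and dense sets of controllable maps pull back to such sets of flows. *The minimal number for a flow is therefore again given by (3), and $\max(1,s_+)$ parameters suffice generically.*

## V. Coupled Map Lattices

The general count allows the parameters to enter nonlinearly. Much of the gain remains for purely additive control, as we now show for the uniform state $x=0$ of the lattice

$$x_{t+1}=\Gamma g(x_t)+Bu_t .\tag{17}$$

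Here $\Gamma$ is the coupling matrix, and the local map $g(\xi)=a\xi+\beta\xi^2+\cdots$ acts on each site.

First let $a<0$, let $g$ be a polynomial of degree at least two, and let $\Gamma$ have positive eigenvalues. An example is a ring of logistic maps at their unstable nonzero fixed point, with diffusive coupling below $1/4$. All multipliers are negative, so only (b) has to be checked.

With a single column $B=b$, the columns (9) become

$$\Psi_t^{-1}b=\Psi_{t-1}^{-1}\,Df\big(f(x_{t-1})+bu_{t-1}\big)^{-1}b .$$

The argument of Sec. III applies with $u_{t-1}$ as the new variable, provided the Taylor coefficients of $s\mapsto Df(bs)^{-1}b$ span $\mathbb R^N$. These coefficients have components $\varphi_j(\Gamma^{-1}b)_i\,b_i^{\,j}$, where $\varphi_j$ are the Taylor coefficients of $1/g'$. Infinitely many $\varphi_j$ are nonzero, and a generalized Vandermonde matrix with distinct positive nodes is nonsingular.

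Hence *one additive control suffices, whatever the symmetry of the lattice, if the $b_i$ are positive and distinct and $\Gamma^{-1}b$ has no zero entry.* Linear control needs two parameters even on the ring [1].

Positive multipliers are more demanding. Take global coupling,

$$\Gamma=(1-\kappa)I+\frac\kappa N\mathbf 1\mathbf 1^\top,\qquad 0<\kappa<1,$$

with $a>0$, $\beta\ne0$, $N\ge2$, and assume (2). The multipliers are $a$ and the $(N-1)$-fold $\lambda=(1-\kappa)a$. Linear control needs $N-1$ parameters. For general families, $n(M)=M+1$ when $M<N$, and (3) reduces to $N\le M(3M+5)/2$.

For additive control, regard the rows of $B$ as points $b_i\in\mathbb R^M$, with $\sum b_i\ne0$. The hidden modes are the nonzero solutions of $\sum\ell_i=0$ and $\sum\ell_ib_i=0$. The $i$th row of $X(z)$ is $b_i^\top/(z-\lambda)$ plus a row independent of $i$, so

$$S_\ell(z)=\frac{(1-\kappa)\beta}{|z-\lambda|^2}\sum_i\ell_i\,b_ib_i^\top .\tag{18}$$

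Polynomials of degree at most two on $\mathbb R^M$ form a space of dimension $M(M+3)/2+1$. If $N>M(M+3)/2$, generic points lie on no quadric. The moments of $\ell$ up to second order can then be prescribed arbitrarily, so (18) can be made positive definite and (O) applies.

Suppose instead that the points impose independent conditions on these polynomials and lie on an ellipsoid. The second assumption means that $b_i^\top Pb_i$ is an affine function of $b_i$ for some $P>0$. Independence makes the sum in (18) nonzero for every hidden mode. The ellipsoid makes the trace of its product with $P$ vanish. The sum is therefore indefinite, and (C) applies. The polynomials restricted to a sphere form a space of dimension $M(M+3)/2$, so such configurations exist up to that number of points.

Thus *additive control that is robust to errors in $B$ is possible exactly when*

$$N\le\tfrac12M(M+3).\tag{19}$$

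For $N=1000$, linear control needs 999 parameters, additive nonlinear control needs 44, and general nonlinear control needs 25.

Random actuators do almost as well, by the recent solution of the ellipsoid fitting problem [16,17]. For fixed $\delta>0$ and $N\le(1-\delta)M^2/4$, independent standard Gaussian points admit a $P\ge0$ with all $b_i^\top Pb_i=1$, with probability tending to one as $M\to\infty$. They also impose independent conditions almost surely.

Replacing $P$ by $P+\epsilon I$ and rescaling each point slightly shows that such a configuration lies in the closure of the set described before (19). That set is semialgebraic, so its boundary has measure zero. Hence $(2+o(1))\sqrt N$ Gaussian actuators give local controllability with probability tending to one.

## VI. Particle in a Symmetric Potential

Consider a particle at the maximum of the cubically symmetric potential $V_0\cosh kr_1\cosh kr_2\cosh kr_3$, with $V_0<0$. In suitable units $\ddot{\mathbf r}=\mathbf r+O(|\mathbf r|^3)$. The eigenvalues $\pm1$ are each threefold, and linear control needs three parameters [1]. Here $s_+=3$ and $n(1)=2$, so (3) holds with $M=1$.

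An explicit choice is to add the force

$$u\,\mathbf e_1+u(r_3\mathbf e_1+r_1\mathbf e_3)+\tfrac14u^2\mathbf e_3+u\,\mathbf e_3\times\dot{\mathbf r},\tag{20}$$

which consists of a potential part and a magnetic part. The hidden modes for $\lambda=\pm1$ are

$$\eta_2(\dot r_2+\lambda r_2)+\eta_3(\dot r_3+\lambda r_3),$$

and they are driven by $\eta_2u\dot r_1+\eta_3(ur_1+u^2/4)$.

The linear response of $r_1$ is $1/(\sigma^2-1)$. Setting $\sigma=\lambda/2+i\omega$ and $\Delta=(\omega^2+\frac14)(\omega^2+\frac94)$ in (16), we find

$$\Delta\,S_\ell=\tfrac12\lambda\eta_2\left(\omega^2-\tfrac34\right)+\eta_3\left(\tfrac14\Delta-\omega^2-\tfrac34\right).\tag{21}$$

If $\eta_3\ne0$, this equals $-3\eta_3/4$ at $\omega^2=3/4$ and has the sign of $\eta_3$ for large $\omega$. If $\eta_3=0$, it changes sign at $\omega^2=3/4$. So $S_\ell$ takes negative values for every hidden mode.

The sampled system has the same hidden modes. Its function (5), evaluated at $z=e^{h\sigma}$ and divided by $h$, tends to (21) divided by $\Delta$ as $h\to0$. By compactness of the set of unit hidden modes, (a) holds for small $h$. All the sampled multipliers are positive, so (C) shows that the single parameter in (20) controls all six phase-space coordinates.

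## VII. Conclusions

The dimension of the largest irreducible representation limits linear control, but the nonlinear system can do with less. A degenerate negative or complex multiplier costs no additional parameters. A degenerate positive multiplier costs only enough to leave room for quadratic responses of both signs, and (3) states exactly how much room is needed. Equation (13) indicates how to choose the parameters.

The price is a control amplitude that scales as a fractional power of the deviation, and we have not estimated the best exponent or the number of steps. Our results do not cover resonant multipliers, or the nowhere dense set of finely tuned families that may do with fewer than $M_c$ parameters. The minimal number for additive control of an arbitrary symmetric system also remains open, as does the number needed for stabilization alone when $s_+$ is attained only at stable multipliers.
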